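\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Critically coupled two-phase flows]{On the global regularity of critically coupled models for incompressible two-phase flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Leray-$\alpha$ and unsteady Stokes equations coupled with an Allen--Cahn equation whose order parameter is carried by the unfiltered velocity. The energy of these systems is supercritical, and the maximum principle is exactly critical. We prove that axisymmetric solutions, with or without swirl, are globally smooth for data of any size and for all values of the viscosity, the mobility and the capillarity. Without symmetry, the same holds for data of any size when one dimensionless coupling constant lies below an absolute threshold. The main step is a Liouville theorem at infinite P\'eclet number: along the streamlines of a blow-up limit, the rescaled gradient of the order parameter obeys two monotonicity laws, and these force the capillary stress to vanish. The results also cover the corresponding Ginzburg--Landau models for nematic liquid crystals.
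\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffuse-interface models replace the surface between two immiscible fluids by a thin layer, across which an order parameter $\phi$ varies smoothly \cite{AMW}. A main reason for using them is the expectation that they pass through pinch-off and coalescence without becoming singular. For matched densities and Allen--Cahn dynamics, the equations take the form
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_t u+(Mu\cdot\nabla)u-\nu\Delta u+\nabla\pi=-\lambda\dv(\nabla\phi\odot\nabla\phi)+g,\\[2pt]
\dv u=0,\\[2pt]
\partial_t\phi+u\cdot\nabla\phi=\gamma\,(\Delta\phi-f(\phi)),\\[2pt]
u(0)=u_0,\quad \phi(0)=\phi_0.
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $\pi$ the pressure, $g$ a body force, $f$ the derivative of a potential $F$, and $(\nabla\phi\odot\nabla\phi)_{ij}=\partial_i\phi\cdot\partial_j\phi$. The positive constants $\nu,\lambda,\gamma$ are the viscosity, the capillarity and the mobility. The choice $M=I$ gives the Navier--Stokes--Allen--Cahn system, $M=(I-\alpha^2\Delta)^{-1}$ gives the Leray-AC-$\alpha$ model, and $M=0$ gives the unsteady Stokes--Allen--Cahn system. For vector-valued $\phi$ one obtains the liquid crystal model of Lin and Liu \cite{LL} and its regularizations. In this paper \eqref{sys} is posed in $\R^3$. Three points describe the state of the problem.

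\textbf{(I)} In two dimensions the system is globally well posed \cite{GG,LL}. In three dimensions, a single fluid is globally regular when $M=(I-\alpha^2\Delta)^{-\theta_1}$ with $\theta_1\ge 1/4$; see \cite{Ali,CHOT,HLT}. Gal and Tachim Medjo \cite{GM} extended the theory of such regularizations to two-phase flows (see also \cite{GT}). In their family, $\phi$ is transported by a filtered velocity $Nu$, where $N$ gains $2\theta_2$ derivatives. Their three-dimensional uniqueness, regularity and attractor theorems require $\theta_2\ge1$ \cite[Theorems 3.4 and 3.6]{GM}. The Leray-AC-$\alpha$ model has $N=I$ and $\theta_2=0$. It appears in \cite[Table 3]{GM}, but the proofs there do not apply to it.

\textbf{(II)} When $N=I$, the capillary coupling is a difficulty in its own right, even for $M=0$. Up to lower-order terms, the system is invariant under
\[
u\mapsto \rho\, u(\rho x,\rho^2t),\qquad \phi\mapsto\phi(\rho x,\rho^2t).
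\]
The energy is supercritical for this scaling, exactly as for the Navier--Stokes equations. The bound $|\phi|\le1$ is critical. It does not give continuity of $\phi$ directly, because the drift is quadratic in $\nabla\phi$ and has no a priori critical bound. The strength of the coupling is measured by the dimensionless number
\[
K=\frac{\lambda}{\nu\gamma}.
\]

\textbf{(III)} Axial symmetry does not remove this difficulty, since the scaling is unchanged at the axis, where a fluid thread pinches off. The classical argument for a single fluid without swirl \cite{Lad,UY} uses a maximum principle for the vorticity, which the capillary force destroys. For liquid crystals with a unit-length director, axisymmetric solutions can in fact blow up \cite{HLLW}; see \cite{KW} for weak solutions in this class.

Our main goal is to decide whether capillarity can produce a singularity in an axisymmetric flow. For $M=0$, and for every filter of order $\theta_1\ge1/4$, we prove the following.
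\begin{itemize}
\item[(A)] \emph{Every axisymmetric strong solution of \eqref{sys} is global and smooth.} There is no restriction on the size of the data, on the swirl, or on $\nu,\lambda,\gamma$ (Theorem \ref{t:axi}).
\item[(B)] There is an absolute constant $K_0>0$ such that, for $K\le K_0$, every strong solution is global and smooth, without symmetry and for data of any size (Theorem \ref{t:weak}).
\item[(C)] For any $K$ and without symmetry, a solution cannot blow up while $\sup_{a,\rho}\rho^{-1}\int_{B_\rho(a)}|u|^2$ stays bounded (Theorem \ref{t:crit}).
\end{itemize}
If $\theta_1>1/4$ or $M=0$, the solutions in (A) and (B) also satisfy a smoothing estimate that depends on the initial data only through the energy (Theorem \ref{t:unif}).

The argument for (A) runs as follows. By (C), a singularity requires the local P\'eclet number $P$ to become large at some small scale $\rho$. The velocity at that scale changes over the viscous time $\rho^2$, while $\phi$ is swept through in the much shorter time $\rho^2/P$. The order parameter therefore sees a steady flow. To sustain this flow, the capillary stress needs oscillations of $\phi$ at the Batchelor length $\rho P^{-1/2}$ \cite{Bat}. We measure them by $p=P^{-1/2}\nabla\phi$, in rescaled variables. Since $|\phi|\le1$, the function $|p|^2$ is integrable along each streamline of the limit velocity $v$. On the other hand, we show that averages of
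\[
|v\cdot p|\qquad\text{and then of}\qquad \frac{|p|}{|v\times(e_3\times x)|}
\]
can only grow in the upstream direction. A volume-counting argument shows that these facts are incompatible unless $p=0$. The stress then disappears, and a linear Liouville theorem excludes the singularity.

Several tools are borrowed. We use the flows of DiPerna and Lions \cite{DL}, the Harnack inequality of Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} (see also \cite{FV}), energy estimates with Muckenhoupt weights as in \cite{FL}, and a doubling argument as in \cite{PQS}. Transporting defects of compactness along a Sobolev flow is an idea familiar from \cite{LM}. For bounds on the dissipation of passive scalars in Sobolev flows, see \cite{Seis}. To our knowledge, the Liouville theorem (Theorem \ref{t:liou}) and the results (A)--(C) are new.

We do not settle the case of non-symmetric data with large $K$, and we do not treat the compact manifolds considered in \cite{GM}. We also prove nothing for $M=I$. In that case (B) cannot be expected, in view of the recent constructions of Navier--Stokes singularities with smooth forcing; see \cite{LR} and its references.

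The paper is organized as follows. Section \ref{s:prelim} fixes the setting. Section \ref{s:crit} contains a weighted energy inequality and the proof of (C). In Section \ref{s:limit} we construct the blow-up limit and prove the Liouville theorem. The global results are deduced in Section \ref{s:global}, and Section \ref{s:lc} applies them to liquid crystals. The Appendix states the results that we quote.

\section{Preliminary material}\label{s:prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\|\cdot\|=\|\cdot\|_2$. Further, $B_R=B_R(0)$, $Q_R=B_R\times(-R^2,0)$ and $\jx=(1+|x|^2)^{1/2}$. The distance to the $x_3$-axis is $r$, and $\zeta(x)=e_3\times x$. Repeated spatial indices are summed. The order parameter takes values in $\R^m$, $m\ge1$. The following hypotheses are always in force.

\begin{itemize}
\item[(H1)] Either $M=(I-\alpha^2\Delta)^{-\theta_1}$ with $\alpha>0$ and $\theta_1\ge1/4$, or $M=0$.
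\item[(H2)] $F\in C^\infty(\R^m)$ is nonnegative and vanishes at a point $\phi_\infty$ with $|\phi_\infty|\le1$. Its gradient $f$ satisfies $f(y)\cdot y\ge0$ for $|y|\ge1$.
\item[(H3)] $u_0\in H^1$, $\dv u_0=0$, $\phi_0-\phi_\infty\in H^2$ and $|\phi_0|\le1$. The force $g$ is divergence free and belongs to $C^\infty([0,\infty);H^j)$ for all $j$.
\end{itemize}
We set $L_f=\sup_{|y|\le1}|Df(y)|$.

Since $M$ is bounded on every $H^j$, the usual local theory for $M=I$ applies (cf.\ \cite{LL}). There is a unique maximal \emph{strong solution}
\[
(u,\phi-\phi_\infty)\in C([0,T_*);H^1\times H^2)\cap L^2_\loc([0,T_*);H^2\times H^3).
\]
It belongs to $C^\infty((0,T_*);H^j)$ for all $j$, and $|\phi|\le1$ by the maximum principle. If $T_*<\infty$, its norm in $H^1\times H^2$ is unbounded. The norms $\|u\|$ and $\|\phi-\phi_\infty\|_{H^1}$ stay bounded on bounded intervals, so in that case $\|\nabla u\|+\|\Delta\phi\|$ is unbounded.

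\begin{definition}\label{d:axi}
Let $R_\vartheta$ be the rotation by $\vartheta$ about the $x_3$-axis. Let $J$ be a skew $m\times m$ matrix with $F\circ e^{\vartheta J}=F$ for all $\vartheta$. The data are \emph{axisymmetric} if, for all $\vartheta$,
\[
u_0\circ R_\vartheta=R_\vartheta u_0,\qquad g\circ R_\vartheta=R_\vartheta g,\qquad \phi_0\circ R_\vartheta=e^{\vartheta J}\phi_0 .
\]
\end{definition}
By uniqueness the solution has the same symmetry. Differentiating in $\vartheta$ gives
\begin{equation}\label{sym}
(\zeta\cdot\nabla)u=e_3\times u,\qquad \zeta\cdot\nabla\phi=J\phi .
\end{equation}

\begin{example}
For a binary fluid, take $m=1$, $F(y)=(y^2-1)^2$, $\phi_\infty=\pm1$ and $J=0$. The Leray-AC-$\alpha$ model is the case $\theta_1=1$. The normalization of \cite{GM} has $\lambda=\gamma=\varepsilon$, so that $K=1/\nu$. In the sharp-interface scaling $\lambda=\varepsilon$ with $\nu,\gamma$ fixed, $K$ is small for thin interfaces.
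\end{example}

Replacing $(u,t)$ by $(u/\nu,\nu t)$ changes $(\nu,\lambda,\gamma)$ into $(1,\lambda/\nu^2,\gamma/\nu)$ and preserves $K$. \emph{In all proofs we therefore take $\nu=1$, so that $K=\lambda/\gamma$.} We write $b=Mu$. The momentum equation becomes
\begin{equation}\label{mom}
\partial_tu-\Delta u=-\dv(\Sigma+\pi I)+g,\qquad \Sigma=\lambda\nabla\phi\odot\nabla\phi+u\otimes b,\quad \pi=\mathcal R_i\mathcal R_j\Sigma_{ij},
\end{equation}
where $\mathcal R_i$ are the Riesz transforms. The energy
\[
\mathcal E=\tfrac12\|u\|^2+\tfrac\lambda2\|\nabla\phi\|^2+\lambda\int F(\phi)\,dx
\]
satisfies $\mathcal E'+\|\nabla u\|^2+\lambda\gamma\|\Delta\phi-f(\phi)\|^2=\int g\cdot u$.

\begin{definition}\label{d:fam}
Fix $\nu,\lambda,\gamma,M,F$, and also $J$ in the axisymmetric case. A \emph{bounded family} is a set of strong solutions, each considered on its own finite interval $[0,T)$ with $T\le T_*$, such that
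\begin{equation}\label{size}
\mathcal E(0)+\int_0^T(\|g\|+\|g\|^2)\,dt\le E
\end{equation}
and $\int_I\|b\|_6^4\,dt\le\varpi(|I|)$ for all intervals $I\subset[0,T)$. The constant $E$ and the finite function $\varpi$ are common to the family, and $\varpi(s)\to0$ as $s\to0$.
\end{definition}

Note that $\|\Delta\phi\|^2\le\|\Delta\phi-f(\phi)\|^2+2L_f\|\nabla\phi\|^2$. Hence the energy identity and \eqref{size} give
\begin{equation}\label{energy}
\sup_{t<T}\mathcal E(t)+\int_0^T\|\nabla u\|^2dt\le C,\qquad \int_I\|\Delta\phi\|^2dt\le C(1+|I|).
\end{equation}

\begin{lemma}\label{l:fam}
A single strong solution on a finite interval $[0,T)$, $T\le T_*$, is a bounded family. If $\theta_1>1/4$ or $M=0$, then all solutions satisfying \eqref{size} form a bounded family.
\end{lemma}

\begin{proof}
We may assume $M\ne0$. With $\sigma=\max(1-2\theta_1,0)\le1/2$, we have
\[
\|b\|_6\le C\|\nabla Mu\|\le C\|u\|^{1-\sigma}\|\nabla u\|^{\sigma}.
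\]
By \eqref{energy}, $\|b\|_6^4\in L^1(0,T)$. If $\sigma<1/2$, H\"older's inequality gives $\int_I\|b\|_6^4\le C|I|^{1-2\sigma}$.
\end{proof}

Finally, we introduce the weights
\[
w(x)=\jx^{-2},\qquad w_{a,\rho}(x)=w\big((x-a)/\rho\big),
\]
and we write $\|\cdot\|_\omega$ for the norm of $L^2(\omega\,dx)$. For $\omega=w_{a,\rho}$ one has
\begin{equation}\label{weight}
0<\omega\le1,\qquad |\nabla\omega|\le 2\rho^{-1}\omega^{3/2},\qquad |\Delta\omega|\le C\rho^{-2}\omega^2,\qquad \int\omega^3dx=C\rho^3.
\end{equation}
For any $e\ge0$, summation over dyadic shells gives
\begin{equation}\label{dyadic}
\frac1{2\rho}\int_{B_\rho(a)}e\,dx\le\frac1\rho\int e\,w_{a,\rho}\,dx\le C\sup_{R\ge\rho}\frac1R\int_{B_R(a)}e\,dx .
\end{equation}

\section{Estimates at the critical scaling}\label{s:crit}

No symmetry is assumed in this section.

\subsection{A weighted energy inequality}

The bound $|\phi|\le1$ allows the cubic flux terms in the local energy balance to be absorbed. The resulting inequality is linear in the local energy
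\[
y_{a,\rho}(t)=\int\big(|u|^2+\lambda|\nabla\phi|^2\big)w_{a,\rho}\,dx .
\]

\begin{lemma}\label{l:wei}
Let $\omega=w_{a,\rho}$ and $y=y_{a,\rho}$. There are absolute constants $c,C>0$ such that, on $(0,T_*)$,
\begin{multline}\label{wei}
y'+c\Big(\|\nabla u\|_\omega^2+\lambda\gamma\|\nabla^2\phi\|_\omega^2+\lambda\gamma\big\||\nabla\phi|^2\big\|_\omega^2\Big)\\
\le C(1+K)\rho^{-2}\|u\|_\omega^2+C(\|b\|_6^4+\gamma L_f)\,y+C\lambda\gamma\rho^{-1}+C\rho^2\|g\|^2 .
\end{multline}
\end{lemma}

\begin{proof}
Put $\tau=\nabla\phi\odot\nabla\phi$ and $G=\||\nabla\phi|^2\|_\omega$. Multiply the momentum equation by $u\omega$, multiply the gradient of the equation for $\phi$ by $\lambda\omega\nabla\phi$, and add. The terms $\pm\lambda\int\tau:\nabla u\,\omega$ cancel, and we obtain
\begin{align}
\tfrac12y'+\|\nabla u\|_\omega^2+\lambda\gamma\|\nabla^2\phi\|_\omega^2
&=\tfrac12\int\big(|u|^2+\lambda\gamma|\nabla\phi|^2\big)\Delta\omega \notag\\
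&\quad+\int\big(\pi u+\lambda\tau u+\tfrac\lambda2|\nabla\phi|^2u+\tfrac12|u|^2b\big)\cdot\nabla\omega\label{ident}\\
&\quad+\int\big(g\cdot u-\lambda\gamma Df(\phi)\partial_i\phi\cdot\partial_i\phi\big)\omega .\notag
\end{align}
Since $|\phi|\le1$, an integration by parts gives
\[
G^2=-\int\phi\cdot\partial_i\big(|\nabla\phi|^2\partial_i\phi\;\omega\big)\le CG\|\nabla^2\phi\|_\omega+C\rho^{-1}\int|\nabla\phi|^3\omega^{3/2}.
\]
By Young's inequality and \eqref{weight}, for every $\delta>0$,
\begin{equation}\label{gn}
G^2\le C\|\nabla^2\phi\|_\omega^2+C\rho^{-1},\qquad \int|\nabla\phi|^2|\Delta\omega|\le\delta G^2+C_\delta\rho^{-1}.
\end{equation}
The inequality $\|z\|_3^2\le C\|z\|\|\nabla z\|$, applied to $z=u\omega^{1/2}$, yields
\begin{equation}\label{ub}
\|u\otimes b\|_\omega^2\le C\|b\|_6^2\,\|u\|_\omega\big(\|\nabla u\|_\omega+\rho^{-1}\|u\|_\omega\big).
\end{equation}
By Theorem \ref{a:cz}, $\|\pi\|_\omega\le C\|\Sigma\|_\omega$. The second integral on the right of \eqref{ident} is therefore at most
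\begin{multline*}
C\rho^{-1}\|u\|_\omega\big(\lambda G+\|u\otimes b\|_\omega\big)\\
\le\delta\big(\lambda\gamma G^2+\|\nabla u\|_\omega^2\big)+C_\delta\big((1+K)\rho^{-2}+\|b\|_6^4\big)\|u\|_\omega^2 .
\end{multline*}
The third is at most $\rho^{-2}\|u\|_\omega^2+\rho^2\|g\|^2+\gamma L_fy$. We conclude by using \eqref{gn} and choosing $\delta$ small.
\end{proof}

\subsection{A regularity criterion}

\begin{theorem}\label{t:crit}
Let $(u,\phi)$ belong to a bounded family and be considered on $[0,T)$. Suppose that, for some $t_0\in(0,T)$,
\begin{equation}\label{morrey}
\frac1\rho\int_{B_\rho(a)}|u(x,t)|^2dx\le A_*\qquad\text{for all }a\in\R^3,\ \rho>0,\ t\in[t_0,T).
\end{equation}
Then, for every $\delta_0>0$,
\[
\|\nabla u(t)\|+\|\Delta\phi(t)\|\le C\qquad\text{for }t_0+\delta_0\le t<T,
\]
where $C$ depends only on $A_*$, $\delta_0$ and the family. In particular, $T<T_*$.
\end{theorem}

\begin{proof}
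\emph{Step 1} (H\"older continuity). The skew matrix $d_{ij}=(-\Delta)^{-1}(\partial_iu_j-\partial_ju_i)$ satisfies $\partial_jd_{ij}=u_i$. Theorem \ref{a:cz} and \eqref{dyadic} give $\int_{B_\rho(a)}|\nabla d|^2\le CA_*\rho$. By Poincar\'e's inequality, $\|d(t)\|_{BMO}\le CA_*^{1/2}$. Each component $\phi^l$ solves
\[
\partial_t\phi^l-\partial_j\big((\gamma\delta_{ij}-d_{ij})\partial_i\phi^l\big)=-\gamma f^l(\phi).
\]
Let $Q(\rho)=B_\rho(a)\times(t-\rho^2,t)$, where $t-\rho^2\ge t_0$. Let $h$ solve the homogeneous equation in $\R^3$, starting from $\phi^l$ at time $t-\rho^2$. By the maximum principle, $|h-\phi^l|\le C\rho^2$ up to time $t$. Theorem \ref{a:harnack}, applied to $h$, now gives
\[
\osc_{Q(\rho/2)}\phi^l\le\vartheta\osc_{Q(\rho)}\phi^l+C\rho^2,\qquad \vartheta<1 .
\]
By iteration there is $\beta\in(0,1)$ such that $\|\phi(t)\|_{C^\beta(\R^3)}\le C$ for $t\ge t_0+\delta_0/2$.

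\emph{Step 2} (Interpolation). We use Hedberg's pointwise method \cite{Hed}; compare \cite{GMO}. Let $\eta_s$ be a standard mollifier and $\mathcal M$ the maximal operator. Recall that $|z-z*\eta_s|\le Cs\,\mathcal M(\nabla z)$. Taking $z=\nabla u$ and $z=\nabla^2\phi$, we find for all $s>0$
\[
|\nabla u|\le CA_*^{1/2}s^{-2}+Cs\,\mathcal M(\nabla^2u),\qquad |\nabla^2\phi|\le Cs^{\beta-2}+Cs\,\mathcal M(\nabla^3\phi).
\]
Optimizing in $s$ gives
\[
|\nabla u|^3\le C\mathcal M(\nabla^2u)^2,\qquad |\nabla^2\phi|^{3+\beta/(2-\beta)}\le C\mathcal M(\nabla^3\phi)^2.
\]
Since $\mathcal M$ is bounded on $L^2$, we obtain, for every $\delta>0$,
\begin{equation}\label{interp}
\|\nabla u\|_3^3\le C\|\Delta u\|^2,\qquad \|\nabla^2\phi\|_3^3\le\delta\|\nabla\Delta\phi\|^2+C_\delta\|\Delta\phi\|^2 .
\end{equation}
An integration by parts and $|\phi|\le1$ also give $\|\nabla\phi\|_6^2\le C\|\nabla^2\phi\|_3$.

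\emph{Step 3} (The differential inequality). Let $Y=\|\nabla u\|^2+\|\Delta\phi\|^2$. Testing the two equations with $-\Delta u$ and $\Delta^2\phi$, we get
\begin{multline*}
\tfrac12Y'+\|\Delta u\|^2+\gamma\|\nabla\Delta\phi\|^2
\le\big(\|b\|_6\|\nabla u\|_3+C\|\nabla\phi\|_6\|\nabla^2\phi\|_3+\|g\|\big)\|\Delta u\|\\
+C\|\nabla u\|_3\|\nabla^2\phi\|_3^2+C\|\nabla\phi\|\|\nabla\Delta\phi\| .
\end{multline*}
In the term with $b$ we use $\|\nabla u\|_3^2\le C\|\nabla u\|\|\Delta u\|$. By Young's inequality and the first estimate in \eqref{interp}, the right-hand side is at most
\[
\tfrac12\|\Delta u\|^2+\tfrac\gamma2\|\nabla\Delta\phi\|^2+C\big(\|\nabla^2\phi\|_3^3+\|b\|_6^4Y+\|g\|^2+\|\nabla\phi\|^2\big).
\]
The second estimate in \eqref{interp} then yields
\[
Y'\le C(1+\|b\|_6^4)Y+C(1+\|g\|^2).
\]
The bound follows from \eqref{energy} and the uniform Gr\"onwall lemma \cite[Lemma III.1.1]{T}. Taking $\delta_0<T-t_0$ shows that $T<T_*$.
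\end{proof}

\section{The limit of infinite P\'eclet number}\label{s:limit}

We now study what happens when \eqref{morrey} fails. Define the scale-invariant quantity
\[
\mathcal A(t)=\sup_{a\in\R^3,\ \rho>0}\rho^{-1}y_{a,\rho}(t).
\]
It is locally bounded on $[0,T_*)$, since $\mathcal A\le C(\|u\|_3^2+\lambda\|\nabla\phi\|_3^2)$. Throughout this section we fix a bounded family and $t_0>0$, and we assume that
\begin{equation}\label{unb}
\sup\{\mathcal A(t):\ (u,\phi)\text{ in the family},\ t_0\le t<T\}=\infty .
\end{equation}

\subsection{Rescaling}

We first choose the times. There are solutions in the family and times $s_k\ge t_0$ with $\mathcal A(s_k)\to\infty$. Starting from $t=s_k$, replace $t$ by a time $t'\in[t-1/\mathcal A(t),t]$ with $\mathcal A(t')>2\mathcal A(t)$, for as long as one exists. The intervals involved have total length at most $2/\mathcal A(s_k)$, which is less than $t_0/2$ for large $k$. The process stops because $\mathcal A$ is locally bounded. We obtain times $t_k$ such that
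\begin{equation}\label{pick}
P_k^2:=2\mathcal A(t_k)\to\infty,\qquad \mathcal A\le P_k^2\quad\text{on }[t_k-2P_k^{-2},t_k].
\end{equation}

Next we choose $a_k,\rho_k$ such that, with an absolute constant $c>0$,
\begin{equation}\label{ball}
y_{a_k,\rho_k}(t_k)\ge c\rho_kP_k^2 .
\end{equation}
If the family is axisymmetric, $a_k$ can be taken on the axis. Indeed, the density $e=|u|^2+\lambda|\nabla\phi|^2$ is then rotation invariant. Let $a'$ be the projection of a point $a$ on the axis, and let $\ell=|a-a'|$. If $\ell\le2\rho$, then $B_\rho(a)\subset B_{3\rho}(a')$. If $\ell>2\rho$, then $B_{2\ell}(a')$ contains at least $\ell/\rho$ disjoint rotated copies of $B_\rho(a)$. The supremum of $\rho^{-1}\int_{B_\rho(a)}e$ is thus comparable to the supremum over balls centered on the axis, and \eqref{dyadic} applies.

By \eqref{energy} and \eqref{ball}, $\rho_k\le CP_k^{-2}$. Hence $\rho_k\to0$ and $S_k:=2(P_k\rho_k)^{-2}\to\infty$. Put $\kappa_k=1/P_k$. On $\R^3\times[-S_k,0]$ define
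\[
v_k=\kappa_k\rho_ku,\quad \phi_k=\phi,\quad b_k=\rho_kb,\quad \pi_k=\kappa_k\rho_k^2\pi,\quad g_k=\kappa_k\rho_k^3g,
\]
where the right-hand sides are evaluated at $(a_k+\rho_kx,\,t_k+\rho_k^2t)$. Finally, let
\[
p_k=(\gamma\kappa_k)^{1/2}\nabla\phi_k,\qquad \Sigma_k=Kp_k\odot p_k+v_k\otimes b_k,\qquad \mathcal L_k=\kappa_k(\partial_t-\gamma\Delta)+v_k\cdot\nabla .
\]
Then $\pi_k=\mathcal R_i\mathcal R_j(\Sigma_k)_{ij}$, and
\begin{align}
\partial_tv_k-\Delta v_k&=-\dv(\Sigma_k+\pi_kI)+g_k,\label{vk}\\
\mathcal L_k\phi_k&=-\gamma\kappa_k\rho_k^2f(\phi_k).\label{phik}
\end{align}

\begin{proposition}\label{p:lim}
With absolute constants $c,C>0$, the following hold for every $S\ge1$ along a subsequence.
\begin{itemize}
\item[(i)] For all $R>0$ and $t\in[-S_k,0]$, $\int_{B_R}(|v_k|^2+K\kappa_k|p_k|^2)\,dx\le2R$.
\item[(ii)] $\displaystyle\limsup_{k}\int_{-S}^0\Big(\|\nabla v_k\|_w^2+\lambda\kappa_k\|\nabla p_k\|_w^2+K\big\||p_k|^2\big\|_w^2\Big)dt\le C(1+K)S$.
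\item[(iii)] In $L^2(-S,0;L^2(w\,dx))$, the fields $g_k$ and $v_k\otimes b_k$ tend to zero strongly, and $(\Sigma_k,\pi_k)$ has a weak limit $(\bar\Sigma,\bar\pi)$. Moreover, $\|\bar\pi\|_w\le C\|\bar\Sigma\|_w$ and
\[
\int_{-S}^0\|\bar\Sigma\|_w^2\,dt\le CK(1+K)S .
\]
\item[(iv)] $v_k\to v$ almost everywhere and in $L^2(Q_R)$ for all $R$. The limit satisfies
\[
\partial_tv-\Delta v=-\dv(\bar\Sigma+\bar\pi I),\qquad (1+K)\int_{-1}^0\|v\|_w^2\,dt\ge c .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (i) follows from \eqref{pick} and \eqref{dyadic}. Let
\[
y_k(t)=\int\big(|v_k|^2+K\kappa_k|p_k|^2\big)w\,dx .
\]
By \eqref{pick} and \eqref{ball}, $y_k\le1$ and $y_k(0)\ge c$. If $\mathcal D_k$ denotes the integrand in (ii), then \eqref{wei} rescales to
\begin{equation}\label{weik}
y_k'+c\,\mathcal D_k\le C(1+K)\|v_k\|_w^2+\varepsilon_k,
\end{equation}
where
\[
\varepsilon_k=C\big(\|b_k\|_6^4+\gamma L_f\rho_k^2+\lambda\gamma\kappa_k^2+\|g_k\|^2\big).
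\]
We have $\int_{-S}^0\|b_k\|_6^4\le\varpi(S\rho_k^2)$ and $\int_{-S}^0\|g_k\|^2\le\kappa_k^2\rho_kE$. Hence $\int_{-S}^0\varepsilon_k\to0$, and (ii) follows.

The rescaled form of \eqref{ub}, together with (ii), shows that $v_k\otimes b_k\to0$. The rest of (iii) follows from (ii) and Theorem \ref{a:cz}.

By \eqref{vk}, $\partial_tv_k$ is bounded in $L^2(-R^2,0;H^{-1}(B_R))$. The Aubin--Lions lemma gives the convergence and the equation in (iv). Integrating \eqref{weik} over $(t,0)$ and averaging over $t\in(-1,0)$, we get
\[
c\le y_k(0)\le C(1+K)\int_{-1}^0y_k\,dt+o(1).
\]
By (i), the region $|x|>R$ contributes at most $C/R$ to $y_k$. By (ii), $\kappa_k|p_k|^2\to0$ in $L^1(Q_R)$. Therefore $\int_{-1}^0y_k\to\int_{-1}^0\|v\|_w^2$, which completes the proof.
\end{proof}

The heat equation alone cannot sustain such a limit.

\begin{proposition}\label{p:lin}
One has $\bar\Sigma\ne0$. Moreover, $K>K_0$ for an absolute constant $K_0\in(0,1)$.
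\end{proposition}

\begin{proof}
Let $R\ge1$, $G=-(\bar\Sigma+\bar\pi I)$ and $\Gamma=\iint_{Q_{2R}}|G|^2$. On $Q_{2R}$ write $v=v_1+v_2$, where $\partial_tv_1-\Delta v_1=\dv G$ and $v_1$ vanishes on the parabolic boundary. The energy estimate and Poincar\'e's inequality give $\iint_{Q_{2R}}|v_1|^2\le CR^2\Gamma$. The field $v_2$ is caloric, so Proposition \ref{p:lim}(i) gives
\[
\sup_{Q_R}|v_2|^2\le CR^{-5}\iint_{Q_{2R}}|v_2|^2\le C(R^{-2}+R^{-3}\Gamma).
\]
Since $\int_{B_R}w\le CR$ and $\int_{|x|>R}|v|^2w\le C/R$, we find
\[
\int_{-1}^0\|v\|_w^2\,dt\le C(R^{-1}+R^2\Gamma).
\]
By Proposition \ref{p:lim}(iii) and (iv), it follows that
\[
c\le(1+K)\Big(R^{-1}+R^4\int_{-4R^2}^0\|\bar\Sigma\|_w^2\,dt\Big)\qquad\text{for all }R\ge1 .
\]
If $\bar\Sigma=0$, this fails for large $R$. If $K\le1$, it implies $c\le R^{-1}+KR^6$, and the choice $R=K^{-1/7}$ bounds $K$ from below.
\end{proof}

\subsection{Streamlines}\label{ss:stream}

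In this subsection, $v\in H^1_\loc(\R^3)$ is a fixed divergence-free field with
\begin{equation}\label{growth}
\int_{B_R}|v|^2dx\le2R\qquad\text{for all }R>0 .
\end{equation}
Then $|v|^2\jx^{-2}\in L^1$, so $v/\jx\in L^1+L^\infty$. By Theorem \ref{a:dl}, $v$ generates a measure-preserving flow $X_s$. We call the curves $s\mapsto X_s(x)$ \emph{streamlines}. ``Almost every streamline'' refers to Lebesgue measure in $x$, and integrals in $ds$ are taken along a streamline. Almost every streamline spends zero time in any given null set. Put
\[
W=v\times\zeta .
\]
Thus $|W|=r|v^\flat|$, where $v^\flat$ is the component of $v$ orthogonal to $\zeta$.

\begin{lemma}\label{l:geo}
Suppose that $\dv(\Theta v)=-D$, where $0\le\Theta\le1/2$ and $0\le D\in L^1_\loc$. Call a streamline \emph{active} if $\int_\R D\,ds>0$. Then:
\begin{itemize}
\item[(i)] $\int_\R D\,ds\le1/2$ on almost every streamline;
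\item[(ii)] on almost every active streamline, for all $s_0\in\R$,
\[
\int_{-\infty}^{s_0}|v|^{-2}ds=\infty\qquad\text{and}\qquad\int_{-\infty}^{s_0}|W|^2ds=\infty .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{a:transfer}, $\Theta$ has derivative $-D$ along almost every streamline. This proves (i).

Let $0\le\Phi\in L^1(\R^3)$ and $n\in\mathbb N$. The group property, the invariance of the measure and (i) give
\begin{multline*}
\int\Big(\int_{-n}^nD(X_\sigma x)\,d\sigma\Big)\Big(\int_\R\Phi(X_sx)\,ds\Big)dx\\
=\int_{-n}^n\int\Phi(y)\int_\R D(X_{\sigma-s}y)\,ds\,dy\,d\sigma\le n\|\Phi\|_1 .
\end{multline*}
Hence $\int_\R\Phi\,ds<\infty$ on almost every active streamline. (This is the argument behind Hopf's decomposition of a measure-preserving flow.) We apply it to
\[
\Phi_0=\jx^{-4},\qquad\Phi_1=|v|^2\jx^{-5/4},\qquad\Phi_2=|v|^{1/3}r^{-4/3}\jx^{-5/3}.
\]
All three are integrable. For $\Phi_1$ this follows from \eqref{growth}. For $\Phi_2$ it follows from
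\[
\int_{B_R}|v|^{1/3}r^{-4/3}\le\Big(\int_{B_R}|v|^2\Big)^{1/6}\Big(\int_{B_R}r^{-8/5}\Big)^{5/6}\le CR^{4/3}.
\]

Fix an active streamline $X_s$ along which $\Phi_0,\Phi_1,\Phi_2$ are integrable and which spends zero time on the axis. The integrability of $\Phi_0$ shows that $\{X_s:s\le s_0\}$ is unbounded.

Suppose that $\int_{-\infty}^{s_0}|v|^{-2}ds<\infty$. For large $R$, let $s_R$ be the last time before $s_0$ at which $|X_s|=R$. The integrability of $\Phi_1$ gives $\int_{s_R}^{s_0}|v|^2ds\le CR^{5/4}$. Therefore
\[
R-|X_{s_0}|\le\int_{s_R}^{s_0}|v|\,ds\le\Big(\int_{s_R}^{s_0}|v|^2ds\Big)^{3/4}\Big(\int_{s_R}^{s_0}|v|^{-2}ds\Big)^{1/4}\le CR^{15/16},
\]
which is false for large $R$.

For the second claim we use the pointwise inequality
\begin{equation}\label{point}
\frac{|v^\flat|}{\jx}\le|W|^2+\Phi_2\qquad(r>0).
\end{equation}
Indeed, if $r^2|v^\flat|\jx\ge1$, the left side is at most $r^2|v^\flat|^2=|W|^2$. Otherwise $|v^\flat|\le|v|^{1/3}(r^2\jx)^{-2/3}$, and the left side is at most $\Phi_2$. Since $x\cdot v=x\cdot v^\flat$, the left side of \eqref{point} dominates $|\frac d{ds}\log\langle X_s\rangle|$. If $\int_{-\infty}^{s_0}|W|^2ds$ were finite, $X_s$ would be bounded for $s\le s_0$, a contradiction.
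\end{proof}

Symmetry enters through the next lemma. It says that $W$ is transported in the same way as the gradient of a passive scalar. We write $A=(\partial_jv_i)_{ij}$.

\begin{lemma}\label{l:W}
Suppose that $v$ is axisymmetric. Then
\begin{equation}\label{frozen}
(Av)\times\zeta+v\times(e_3\times v)=-A^TW .
\end{equation}
Along almost every streamline, $v$ has a continuous representative, and $W$ vanishes either identically or nowhere.
\end{lemma}

\begin{proof}
By \eqref{sym}, $e_3\times v=A\zeta$. Since $\operatorname{tr}A=0$, \eqref{frozen} follows from the identity
\[
(Aa)\times a'+a\times(Aa')=(\operatorname{tr}A-A^T)(a\times a').
\]
By Lemma \ref{a:transfer}, $v$ is locally absolutely continuous along almost every streamline, with derivative $Av$, and $|A|$ is locally integrable along it. Then \eqref{frozen} reads $dW/ds=-A^TW$, and Gr\"onwall's inequality completes the proof.
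\end{proof}

\subsection{Vanishing of the capillary stress}

We return to the sequence of Proposition \ref{p:lim}, and now assume that the family is axisymmetric. Constants may depend on the parameters. We write $p_k^l\in\R^3$, $1\le l\le m$, for the columns of $p_k$, and $A_k=(\partial_j(v_k)_i)_{ij}$. By Proposition \ref{p:lim}, in $\R^3\times(-\infty,0)$,
\begin{equation}\label{bounds}
p_k\text{ is bounded in }L^4_\loc,\qquad A_k,\ \kappa_k^{1/2}\nabla p_k,\ \Sigma_k,\ \pi_k\text{ are bounded in }L^2_\loc .
\end{equation}
After passing to a subsequence, $p_k$ generates a Young measure $\mathfrak n_{x,t}$ (Theorem \ref{a:young}). For a function $H(x,v,p)$ we set
\[
\overline H(x,t)=\int H(x,v(x,t),p)\,d\mathfrak n_{x,t}(p),\qquad D=\overline{|p|^2}.
\]
Let $\Theta$ be a weak-star limit of $|\phi_k|^2/2$. By \eqref{phik},
\[
\mathcal L_k\big(|\phi_k|^2/2\big)=-|p_k|^2-\gamma\kappa_k\rho_k^2f(\phi_k)\cdot\phi_k .
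\]
Since $v_k$ converges strongly and $\kappa_k\to0$, we obtain $\dv(\Theta v)=-D$.

No time derivative survives in this equation, so it can be read at fixed times. More generally, a distributional inequality $\dv(Yv)\le\Xi$ in space-time holds in $\R^3$ for almost every $t$; it suffices to test with products $\eta_1(x)\eta_2(t)$, where $\eta_1$ runs through a countable dense set of nonnegative test functions. Thus Section \ref{ss:stream} applies to $v(\cdot,t)$, $\Theta(\cdot,t)$ and $D(\cdot,t)$ for almost every $t$.

Differentiating \eqref{phik} and rearranging \eqref{vk}, we get
\begin{equation}\label{Lk}
\mathcal L_kp_k^l=-A_k^Tp_k^l+O(\kappa_k|p_k|),\qquad\mathcal L_kv_k=A_kv_k+\kappa_k(\dv G_k+g_k),
\end{equation}
where $G_k=(1-\gamma)A_k-\Sigma_k-\pi_kI$ is bounded in $L^2_\loc$. The leading terms define the derivation
\[
\mathcal T_kH=\Big(v_k\cdot\nabla_xH+(A_kv_k)\cdot\nabla_vH-\sum_l(A_k^Tp_k^l)\cdot\nabla_{p^l}H\Big)(x,v_k,p_k).
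\]
The matrices $A_k$ converge only weakly, so we cannot pass to the limit in $\mathcal T_kH$ for a general $H$. We shall instead choose functions for which it tends to zero.

\begin{lemma}\label{l:ren}
Let $H(x,v,p)$ be smooth and convex in $p$, and let it vanish for $(x,v)$ outside a compact set. Suppose that
\begin{equation}\label{class}
|H|+|\nabla_{x,v}H|\le C(1+|p|),\qquad|\nabla_pH|\le C .
\end{equation}
Then, for all $0\le\eta\in C_c^\infty(\R^3\times(-\infty,0))$,
\[
-\iint\overline H\,v\cdot\nabla\eta\le\liminf_{k\to\infty}\iint\eta\,\mathcal T_kH .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^{3\times m})$ equal $1$ on the unit ball, with $0\le\chi\le1$. For $\Lambda\ge1$ put $H^\Lambda=\chi(p/\Lambda)H$. This function has compact support. By convexity and \eqref{class}, its Hessian in $p$ is bounded below by $-C/\Lambda$. Let $Z_k=(x,v_k,p_k)$. The chain rule reads
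\[
\mathcal L_k\big(H^\Lambda(Z_k)\big)=\nabla H^\Lambda(Z_k)\cdot\mathcal L_kZ_k-\gamma\kappa_k\nabla^2H^\Lambda(Z_k)[\partial_jZ_k,\partial_jZ_k].
\]
Inserting \eqref{Lk}, we find
\begin{multline*}
\mathcal L_k\big(H^\Lambda(Z_k)\big)\le\mathcal T_kH^\Lambda+\kappa_k\nabla_vH^\Lambda(Z_k)\cdot(\dv G_k+g_k)+\frac C\Lambda\kappa_k|\nabla p_k|^2\\
+C_\Lambda\kappa_k(1+|A_k|)(1+|A_k|+|\nabla p_k|).
\end{multline*}
Multiply by $\eta$ and integrate. After an integration by parts, the term with $G_k$ is at most
\[
C_\Lambda\kappa_k\iint_{\operatorname{supp}\eta}|G_k|\,(1+|A_k|+|\nabla p_k|).
\]
By \eqref{bounds}, this term, the term with $g_k$ and the last term are $O(\kappa_k^{1/2})$ for fixed $\Lambda$. The term with $|\nabla p_k|^2$ is at most $C/\Lambda$. Moreover,
\[
|\mathcal T_kH^\Lambda-\mathcal T_kH|\le C(1+|A_k|)\,|p_k|\,\mathbf 1_{\{|p_k|\ge\Lambda\}}\le\frac C\Lambda(1+|A_k|)|p_k|^2,
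\]
and the integral of this against $\eta$ is also at most $C/\Lambda$. On the left we move $\mathcal L_k$ onto $\eta$ and let $k\to\infty$. This gives
\[
-\iint\overline{H^\Lambda}\,v\cdot\nabla\eta\le\liminf_{k\to\infty}\iint\eta\,\mathcal T_kH+\frac C\Lambda .
\]
Since $|H^\Lambda-H|\le C|p|^2/\Lambda$, we may let $\Lambda\to\infty$.
\end{proof}

We regard $W=v\times\zeta(x)$ also as a function of $(x,v)$, and set
\[
\mathcal O=\{(x,v)\in\R^3\times\R^3:\ W\ne0\}.
\]

\begin{lemma}\label{l:mono}
Let $h(x,v,p)$ be smooth on $\mathcal O\times\R^{3\times m}$ and convex in $p$. Suppose that, for every $0\le\beta\in C_c^\infty(\mathcal O)$, the function $\beta h$ satisfies \eqref{class} and
\[
\beta(x,v_k)\,\mathcal T_kh\to0\qquad\text{in }L^1_\loc .
\]
Then, for almost every $t$ and almost every streamline of $v(\cdot,t)$ on which $W\ne0$, the function $\overline h$ coincides almost everywhere with a nonincreasing function of $s$.
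\end{lemma}

\begin{proof}
Let $U_j\Subset\mathcal O$ be open sets increasing to $\mathcal O$. Choose $0\le\beta_j\in C_c^\infty(\mathcal O)$ with $\beta_j=1$ on $U_j$. We have
\[
\mathcal T_k(\beta_jh)=\beta_j\mathcal T_kh+h\,\mathcal T_k\beta_j .
\]
By \eqref{bounds}, the last term is bounded in $L^{4/3}_\loc$. Let $\Xi_j$ be its weak limit along a subsequence. Since $v_k\to v$ almost everywhere, this term tends to zero at almost every point where $(x,v(x,t))\in U_j$. Hence $\Xi_j=0$ almost everywhere on that set. Lemma \ref{l:ren} gives
\[
\dv\big(\beta_j(x,v)\,\overline h\,v\big)\le\Xi_j .
\]
For almost every $t$, this inequality holds in $\R^3$ for all $j$. Lemma \ref{a:transfer} then gives $\frac d{ds}(\beta_j\overline h)\le\Xi_j$ along almost every streamline.

Consider a streamline on which $W\ne0$, and a compact interval of values of $s$. By Lemma \ref{l:W}, the curve $(X_s,v(X_s))$ is continuous and lies in $\mathcal O$. On this interval it therefore lies in some $U_j$. There $\beta_j=1$ and $\Xi_j=0$, so $\frac d{ds}\overline h\le0$.
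\end{proof}

We can now prove the Liouville theorem.

\begin{theorem}\label{t:liou}
If the family is axisymmetric, then $D=0$. Consequently $p_k\to0$ in $L^2_\loc$ and $\bar\Sigma=0$.
\end{theorem}

\begin{proof}
\emph{Step 1} (The gradient is orthogonal to the flow). Write $|v\cdot p|^2=\sum_l(v\cdot p^l)^2$, and let
\[
h_1=\big(1+|v\cdot p|^2\big)^{1/2}-1 .
\]
Since $\mathcal T_k(v\cdot p^l)=A_kv_k\cdot p_k^l-v_k\cdot A_k^Tp_k^l=0$, we have $\mathcal T_kh_1=0$. Thus Lemma \ref{l:mono} applies to $h_1$. Note also that $0\le\overline{h_1}\le|v|D^{1/2}$.

Fix a time $t$ and a streamline with $W\ne0$, both outside the exceptional null sets. Suppose that $\overline{h_1}>0$ for a set of $s$ of positive measure. By monotonicity, $\overline{h_1}\ge c>0$ almost everywhere on some half-line $(-\infty,s_0)$. There $D\ge c^2|v|^{-2}$. The streamline is therefore active, and $\int_{-\infty}^{s_0}|v|^{-2}ds<\infty$ by Lemma \ref{l:geo}(i). This contradicts Lemma \ref{l:geo}(ii).

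Since the flow preserves the measure, Fubini's theorem gives $\overline{h_1}=0$ almost everywhere on $\{W\ne0\}$. On this set $\mathfrak n_{x,t}$ is thus concentrated on $\{v\cdot p=0\}$. By Theorem \ref{a:young},
\begin{equation}\label{orth}
\beta(x,v_k)\,|v_k\cdot p_k|\to0\quad\text{in }L^2_\loc,\qquad\text{for all }\beta\in C_c^\infty(\mathcal O).
\end{equation}

\emph{Step 2} (The gradient is stretched at the same rate as $W$). Let
\[
h_2=\Big(1+\frac{|p|^2}{|W|^2}\Big)^{1/2}-1 .
\]
Because $a_k$ lies on the axis, $v_k$ and $\phi_k$ satisfy \eqref{sym}. Put $W_k=v_k\times\zeta$ and, where $W_k\ne0$, $n_k=W_k/|W_k|$. By \eqref{frozen}, $\mathcal T_kW=-A_k^TW_k$. Therefore
\[
\mathcal T_k\frac{|p|^2}{|W|^2}=-\frac2{|W_k|^2}\sum_l\big(p_k^l\cdot A_kp_k^l-|p_k^l|^2\,n_k\cdot A_kn_k\big).
\]
Splitting $p_k^l$ into its parts parallel and orthogonal to $n_k$, we see that the $l$-th summand is at most $4|A_k||p_k^l||p_k^l\times n_k|$ in absolute value. Furthermore,
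\[
p_k^l\times W_k=(\zeta\cdot p_k^l)\,v_k-(v_k\cdot p_k^l)\,\zeta .
\]
On the support of $\beta$, the vectors $x$ and $v_k$ are bounded and $|W_k|$ is bounded below. Since $1+h_2\ge|p|/|W|$, it follows that
\[
|\beta(x,v_k)\,\mathcal T_kh_2|\le C|A_k|\,\beta(x,v_k)\big(|\zeta\cdot p_k|+|v_k\cdot p_k|\big).
\]
By \eqref{sym}, $\zeta\cdot p_k=(\gamma\kappa_k)^{1/2}J\phi_k\to0$ uniformly. Together with \eqref{orth} and \eqref{bounds}, this shows that the right-hand side tends to zero in $L^1_\loc$. Thus Lemma \ref{l:mono} applies to $h_2$.

\emph{Step 3} (Conclusion). Fix a time and an active streamline, both outside the exceptional null sets. If $W$ vanishes identically on it, Lemma \ref{l:geo}(ii) is violated. By Lemma \ref{l:W}, $W$ then vanishes nowhere on it.

Now $\overline{h_2}>0$ wherever $D>0$. By monotonicity, $\overline{h_2}\ge c>0$ almost everywhere on some half-line $(-\infty,s_0)$. Since $\overline{h_2}\le D^{1/2}/|W|$, we get
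\[
c^2\int_{-\infty}^{s_0}|W|^2ds\le\int_\R D\,ds\le\tfrac12 .
\]
This again contradicts Lemma \ref{l:geo}(ii).

So, for almost every $t$, almost no streamline is active. Hence $D=0$ almost everywhere, and $p_k\to0$ in $L^2_\loc$. By Proposition \ref{p:lim}(iii), $\bar\Sigma=0$.
\end{proof}

\section{Global regularity}\label{s:global}

The main result of the paper is the following.

\begin{theorem}\label{t:axi}
Let $\nu,\lambda,\gamma>0$ be arbitrary. Assume \emph{(H1)--(H3)}, and let the data be axisymmetric in the sense of Definition \ref{d:axi}. Then the strong solution of \eqref{sys} exists for all time and is smooth on $\R^3\times(0,\infty)$.
\end{theorem}

\begin{proof}
Suppose that $T_*<\infty$. By Lemma \ref{l:fam}, the solution on $[0,T_*)$ is a bounded family. Let $t_0=T_*/2$. If \eqref{unb} held, Proposition \ref{p:lin} would give $\bar\Sigma\ne0$, while Theorem \ref{t:liou} would give $\bar\Sigma=0$. So $\mathcal A$ is bounded on $[t_0,T_*)$. By \eqref{dyadic}, condition \eqref{morrey} holds, and Theorem \ref{t:crit} gives a contradiction.
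\end{proof}

\begin{theorem}\label{t:weak}
There is an absolute constant $K_0>0$ with the following property. Assume \emph{(H1)--(H3)} and $\lambda\le K_0\nu\gamma$. Then the strong solution of \eqref{sys} exists for all time and is smooth on $\R^3\times(0,\infty)$.
\end{theorem}

\begin{proof}
For $K\le K_0$, Proposition \ref{p:lin} alone excludes \eqref{unb}. The rest of the preceding proof is unchanged.
\end{proof}

Since Section \ref{s:limit} deals with families of solutions, we also obtain an estimate of the kind used to construct absorbing sets in \cite{GM}.

\begin{theorem}\label{t:unif}
In the setting of Theorem \ref{t:axi} or Theorem \ref{t:weak}, suppose that $\theta_1>1/4$ or $M=0$. For all $E,t_1>0$ there is a constant $C$, depending only on $E,t_1,\nu,\lambda,\gamma,M,F$ and $J$, such that \eqref{size} implies
\[
\|\nabla u(t)\|+\|\Delta\phi(t)\|\le C\qquad\text{for }t_1\le t<T .
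\]
In particular, if $g=0$, this bound holds for all $t\ge t_1$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:fam}, all such solutions, with all finite $T$, form one bounded family. As above, \eqref{unb} fails for $t_0=t_1/2$. Apply Theorem \ref{t:crit} with $\delta_0=t_1/2$.
\end{proof}

\begin{remark}
Theorem \ref{t:axi} also covers the logarithmic potential on $(-1,1)$, provided that $\|\phi_0\|_\infty<1$ and $\phi_\infty$ is a minimum point of $F$. Subtract $F(\phi_\infty)$, and choose $a<1$ with $|\phi_0|\le a$ and $f(y)y>0$ for $a\le|y|<1$. Then extend $F$ smoothly from $[-a,a]$ to $\R$, keeping $f(y)y\ge0$ for $|y|\ge a$, and apply the theorem to $\phi/a$.
\end{remark}

\begin{remark}
The two structural assumptions play different roles. Hypothesis (H1) removes the convective term from \eqref{vk} in the limit, so that $\phi$ sees a steady flow. Axial symmetry supplies the field $W$, which controls the stretching of $p$ across the streamlines. A general steady flow in three dimensions has no such field, and we do not know whether Theorem \ref{t:liou} remains true without symmetry.
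\end{remark}

\section{Remarks on a simplified Ericksen--Leslie model}\label{s:lc}

Take $m=3$, $\phi=d$, $F(d)=\varepsilon^{-2}(|d|^2-1)^2$ and $\phi_\infty=e_3$. Then \eqref{sys} is the Ginzburg--Landau model of nematic liquid crystals \cite{LL}, with a filtered or vanishing convective term; it belongs to the family of \cite[Section 7]{GM}. With $Jy=e_3\times y$, Definition \ref{d:axi} expresses the natural symmetry
\[
d(R_\vartheta x)=R_\vartheta d(x).
\]
Theorem \ref{t:axi} gives global smooth solutions in this class for every $\varepsilon>0$, with swirl in both $u$ and $d$. This may be compared with the constraint $|d|=1$. For the constrained model, \cite{HLLW} constructs solutions with the same symmetry, in a cylinder, which become singular in finite time.

The constrained model is covered when the director is planar. If $d=(\cos\psi,\sin\psi,0)$, then $\nabla d\odot\nabla d=\nabla\psi\otimes\nabla\psi$, and the equation
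\[
\partial_td+u\cdot\nabla d=\gamma(\Delta d+|\nabla d|^2d)
\]
reduces to $\partial_t\psi+u\cdot\nabla\psi=\gamma\Delta\psi$. Let $\psi_0\in H^2$ be rotation invariant and nonzero, and let $u_0$ and $g$ be axisymmetric. Theorem \ref{t:axi} applies to $\phi=\psi/\|\psi_0\|_\infty$, with $F=0$ and with $\lambda$ replaced by $\lambda\|\psi_0\|_\infty^2$. These solutions are therefore globally smooth as well, however large the angle $\psi_0$ is.

\section{Appendix}

We collect here the results quoted above. The first holds because $w_{a,\rho}$ is a Muckenhoupt $A_2$ weight on $\R^3$, with a constant independent of $a$ and $\rho$.

\begin{theorem}[\cite{CF}]\label{a:cz}
There is an absolute constant $C$ such that $\|\mathcal R_i\mathcal R_jz\|_\omega\le C\|z\|_\omega$ for all $\omega=w_{a,\rho}$ and $z\in L^2(\omega\,dx)$.
\end{theorem}

The next statement is the standard consequence, for smooth solutions, of the Harnack inequality in \cite[Theorem 1.1]{SSSZ}.

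\begin{theorem}\label{a:harnack}
Let $d$ be a smooth skew matrix field with $\sup_t\|d(t)\|_{BMO}\le B$. Let $h$ be a smooth bounded solution of $\partial_th=\dv((\gamma I+d)\nabla h)$ in $Q_\rho$. Then
\[
\osc_{Q_{\rho/2}}h\le\vartheta\osc_{Q_\rho}h,
\]
where $\vartheta<1$ depends only on $\gamma$ and $B$.
\end{theorem}

\begin{theorem}[\cite{Ball}]\label{a:young}
Let $p_k$ be bounded in $L^1_\loc$, and let $v_k\to v$ almost everywhere. Along a subsequence, there are probability measures $\mathfrak n_{x,t}$ with the following property. If $H$ is continuous and $H(x,v_k,p_k)$ is bounded in $L^q_\loc$ for some $q>1$, then it converges weakly in $L^q_\loc$ to $\int H(x,v(x,t),p)\,d\mathfrak n_{x,t}(p)$.
\end{theorem}

\begin{theorem}[{\cite[Lemma II.1 and Theorem III.1]{DL}}]\label{a:dl}
Let $v\in H^1_\loc(\R^3)$ be divergence free, with $v/\jx\in L^1+L^\infty$.
\begin{itemize}
\item[(i)] There is a measurable family of measure-preserving maps $X_s$, $s\in\R$, such that $X_{s+\sigma}=X_s\circ X_\sigma$ almost everywhere. For almost every $x$, the curve $s\mapsto X_s(x)$ is a locally absolutely continuous solution of $\dot X=v(X)$ with $X_0=x$.
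\item[(ii)] If $Y\in L^2_\loc$ and $\eta_\varepsilon$ is a standard mollifier, then
\[
v\cdot\nabla(Y*\eta_\varepsilon)-\dv(Yv)*\eta_\varepsilon\to0\qquad\text{in }L^1_\loc .
\]
\end{itemize}
\end{theorem}

We include the short proof of the following well-known consequence.

\begin{lemma}\label{a:transfer}
Let $v$ be as in Theorem \ref{a:dl}. Every function in $L^1_\loc(\R^3)$ is locally integrable along almost every streamline. If $Y\in L^2_\loc$, $\Xi\in L^1_\loc$ and $\dv(Yv)\le\Xi$, then for almost every $x$
\[
\frac d{ds}Y(X_sx)\le\Xi(X_sx)\qquad\text{in }\mathcal D'(\R).
\]
The same holds with equalities in place of the inequalities.
\end{lemma}

\begin{proof}
For $z\in L^1_\loc$ and $n\in\mathbb N$, the invariance of the measure gives
\begin{equation}\label{fub}
\int\!\int_{-n}^n\big(\mathbf 1_{B_n}|z|\big)(X_sx)\,ds\,dx=2n\|z\|_{L^1(B_n)} .
\end{equation}
Streamlines are bounded on bounded intervals, so the first claim follows.

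Put $Y_\varepsilon=Y*\eta_\varepsilon$. By Theorem \ref{a:dl}(ii), $v\cdot\nabla Y_\varepsilon\le\Xi^\varepsilon$ for functions $\Xi^\varepsilon$ converging to $\Xi$ in $L^1_\loc$. Choose $\varepsilon_j\to0$ such that
\[
\sum_j\Big(\|Y_{\varepsilon_j}-Y\|_{L^1(B_j)}+\|\Xi^{\varepsilon_j}-\Xi\|_{L^1(B_j)}\Big)<\infty .
\]
By \eqref{fub}, $Y_{\varepsilon_j}\to Y$ and $\Xi^{\varepsilon_j}\to\Xi$ in $L^1_\loc(\R)$ along almost every streamline. The chain rule gives $\frac d{ds}Y_{\varepsilon_j}\le\Xi^{\varepsilon_j}$ along almost every streamline, and we pass to the limit. For the case of equality, apply this to $\pm Y$.
\end{proof}

\end{document}
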